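\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{im}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{The structure and chromatic number of graphs\\ with no $K_t$ immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every graph with no $K_t$ immersion is $(6/5+o(1))t$-colourable. The immersion analogue of Hadwiger's conjecture asks for $t-1$ colours, and the best published bound, due to Gauthier, Le and Wollan, is $3.54t+4$. A key step is a structure theorem: if a simple graph with no $K_t$ immersion has edge-connectivity slightly above $t$, then deleting a small fraction of its edges breaks it into pieces with $O(t)$ vertices. This reduces the asymptotic form of the conjecture, with no loss in the constant, to fractional colouring of dense graphs.
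\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and we say \emph{multigraph} when parallel edges are allowed. An \emph{immersion} of $H$ in $G$ assigns distinct vertices of $G$, called \emph{terminals}, to the vertices of $H$, and assigns to each edge of $H$ a path between the corresponding terminals, so that no two paths share an edge. The paths may pass through other terminals, so this is the weak form of the relation. It is transitive. We write $\im(G)$ for the largest $t$ such that $G$ has a $K_t$ immersion.

For a few small graphs $H$, the graphs with no $H$ immersion are known exactly. DeVos and Malekian \cite{DM1,DM2} described them for $K_4$, $W_4$ and $K_{3,3}$. For $K_t$ there are rough structure theorems \cite{DMMS,MW,Wollan}, but these do not answer the central question about the class. That question is the conjecture of Abu-Khzam and Langston \cite{AL}, posed for strong immersions by Lescure and Meyniel \cite{LM}, that every graph with no $K_t$ immersion is $(t-1)$-colourable. The main results towards it are of three kinds.
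\begin{enumerate}[label=(\arabic*)]
\item The conjecture holds for $t\le7$ \cite{LM,DKMO}, for graphs with independence number two \cite{Dahlke,DW}, and for graphs with at most $(1.64-o(1))\chi$ vertices \cite{FPS}.
\item It holds asymptotically for graphs which exclude a fixed bipartite subgraph \cite{LWY}.
\item In general, $200t$ colours suffice by DeVos et al.\ \cite{DDFMMS}. Dvo\v{r}\'ak and Yepremyan \cite{DY} lowered this to $11t+7$, and Gauthier, Le and Wollan proved the following.
\end{enumerate}

\begin{theorem}[Gauthier, Le and Wollan \cite{GLW}]\label{glw}
A graph with no $K_t$ immersion has minimum degree less than $7t+7$ and chromatic number less than $3.54t+4$.
\end{theorem}

Our main result brings the general bound to within twenty percent of the conjectured one.

\begin{theorem}\label{main}
For every $\eps>0$ and all sufficiently large $t$, every graph with no $K_t$ immersion has chromatic number at most $(6/5+\eps)t$.
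\end{theorem}

We do not prove the conjecture itself, even asymptotically. We do obtain the constant $1$ for graphs with clique number $t^{o(1)}$, which extends the colouring bound in (2). Theorem \ref{main} also gives a clique immersion of order $(5/6-o(1))n/\alpha$ in every graph with $n$ vertices and independence number $\alpha$, as $n/\alpha\to\infty$. The bound in \cite{BQSZ} is about $n/(2.25\alpha)$.

Some notation is needed for our structure theorem. For $X\subseteq V(G)$, let $\delta_G(X)$ be the set of edges with exactly one end in $X$, and put $d_G(X)=|\delta_G(X)|$. We drop the subscript when possible, and write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$.

\begin{definition}
With $t$ understood, a set $X\subseteq V(G)$ is a \emph{$C$-piece} if $|X|\le Ct$ and $G[X]$ is connected with diameter at most $C$. A partition \emph{cuts} an edge if the ends lie in different parts.
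\end{definition}

\begin{theorem}\label{structure}
For every $\eps>0$ there is a $C$ such that the following holds for all large $t$. Let $G$ be a $(1+\eps)t$-edge-connected graph with no $K_t$ immersion. Then $G$ has maximum degree at most $Ct^3$, and every $U\subseteq V(G)$ has a partition into $C$-pieces which cuts at most $\eps t|U|$ edges of $G[U]$.
\end{theorem}

Two features of the proof deserve mention. The first is an exchange argument. Earlier work \cite{AL,GLW} places the terminals in the neighbourhood of a vertex and joins them by Kempe chains. We replace the neighbourhood by a \emph{smallest} set meeting all independent sets of maximum weight. Minimality forces every colour class to carry edge-disjoint paths to the whole of this set, and the surplus paths pay for additional terminals. The second feature is a reduction to graphs with $O(t)$ vertices. Delcourt and Postle \cite{DP} found a reduction to small graphs for minors, at the cost of a constant factor. Ours uses Theorem \ref{structure}, and costs only a factor $1+o(1)$.

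Section \ref{sec-frac} introduces fractional immersions and shows how to round them. Section \ref{sec-dense} treats dense graphs, and Section \ref{sec-structure} proves Theorem \ref{structure}. These results are combined in Section \ref{sec-colour}.

\section{Fractional immersions}\label{sec-frac}

\subsection{Statement of the main theorem}

We will want to make only part of a vertex a terminal. The next definition allows this.

\begin{definition}
A \emph{refinement} of $G$ replaces each vertex by a clique of \emph{copies}, with nonnegative \emph{masses} $m(\cdot)$ summing to $1$. Copies of adjacent vertices are adjacent, and an edge $xy$ has \emph{capacity} $m(x)m(y)$. Given finitely many walks with nonnegative weights, the \emph{load} of an edge is the total weight traversing it, counted with multiplicity.

A set $T$ of copies is \emph{routable} if there are weighted walks such that no load exceeds its capacity, and any $x,y\in T$ which are copies of different vertices are joined by total weight $m(x)m(y)$. In this case $G$ has a \emph{fractional clique immersion of order $m(T)$}.
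\end{definition}

\begin{theorem}\label{rounding}
If an $n$-vertex graph $G$ has a fractional clique immersion of order $k$, then $\im(G)\ge k-o(n)$.
\end{theorem}

The proof uses the following form of the Frankl--R\"odl--Pippenger theorem, and one observation.

\begin{theorem}[Kahn \cite{Kahn}; see also \cite{KK}]\label{kahn}
For all $L$ and $\eps>0$ there is an $\eta>0$ with the following property. Let a hypergraph have edges of size at most $L$, with nonnegative weights of total $w$. Suppose that every two distinct vertices lie together in edges of total weight at most $\eta$.
\begin{enumerate}[label=(\roman*)]
\item If the weight at each vertex is at most $1$, there is a matching of size at least $(1-\eps)w$.
\item If the weight at each vertex is at least $1$, the vertices can be covered by at most $(1+\eps)w$ edges.
\end{enumerate}
\end{theorem}

\begin{observation}\label{near}
If $H$ has $h$ vertices and at most $q^2$ nonadjacent pairs, then $\im(H)\ge h-4q-1$.
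\end{observation}

\begin{proof}
Delete the at most $2q$ vertices with more than $q$ non-neighbours. Reserve $\lceil2q\rceil$ further vertices, and make the rest terminals. Join the nonadjacent pairs of terminals one at a time, each through a reserved vertex. At each end of the current pair, at most $q-1$ edges to reserved vertices are missing or already used, so this is always possible.
\end{proof}

\subsection{Proof of the main theorem}

We follow the method of Haxell and R\"odl \cite{HR}.

\begin{proof}[Proof of Theorem \ref{rounding}]
Fix a large integer $L$, put $\beta=1/L$, and let $\gamma>0$ be much smaller than $\beta$. By merging copies, we may assume that each $v$ has one terminal copy, of mass $x_v$, and one other copy. The walks have total weight at least $(k^2-n)/2$. The total capacity is at most $n^2$, so we may discard the walks of length more than $L$ at a cost of $\beta n^2$.

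Apply the regularity lemma with parameter $\gamma$. We obtain an exceptional set of at most $\gamma n$ vertices and a bounded number, at least $L$, of equal clusters $V_i$. We can arrange that $x$ varies by at most $\beta$ on each cluster. Split $V_i$ arbitrarily into two \emph{cells}, namely a terminal cell of size $\lfloor x(V_i)\rfloor$ and the remainder. These represent the terminal copies and the other copies of $V_i$, respectively.

Call a pair of cells \emph{usable} if both have size at least $\beta|V_1|$ and their clusters are distinct and form a $\gamma$-regular pair. The capacity not represented by usable pairs is $O(\beta)n^2$. For a usable pair, the capacity it represents differs from its number of edges by $O(\beta)|V_1|^2$. Project the walks to the cells and shorten them to paths. After a further loss of $O(\beta)n^2$, we have weights $w(P)$ on paths $P$ of cells with these properties. Each path has length between $1$ and $L$, joins two terminal cells, and steps only along usable pairs. The weight stepping between cells $A$ and $B$ is at most $e(A,B)$, and the weight with ends $A$ and $B$ is at most $|A||B|$.

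For each path $AB$ of length one, select $\lfloor w(AB)\rfloor$ edges between $A$ and $B$ at random. Let $G'$ consist of the unselected edges of $G$. Let $T$ be the union of the terminal cells, and let $D$ be the graph of unselected pairs in $T$. With high probability all usable pairs are $\sqrt\gamma$-regular in $G'$, and all pairs of terminal cells are $\sqrt\gamma$-regular in $D$. Among the longer paths, discard those which step along a pair of density less than $\beta$ in $G'$, or whose ends form a pair of density less than $\beta$ in $D$. This costs $O(\beta)n^2$.

A \emph{realization} of a remaining path $P=A_0\dots A_\ell$, where $\ell\ge2$, is a path $a_0\dots a_\ell$ of $G'$ with $a_j\in A_j$, together with an edge $a_0a_\ell$ of $D$. Let $P$ have $N_P$ realizations. Call one of them \emph{typical} if each of its $\ell+1$ edges lies in at most $1+\beta$ times as many realizations of $P$ as the average edge of its pair. By the counting lemma, $N_P=\Theta(n^{\ell+1})$ and at least $(1-\beta)N_P$ realizations are typical.

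Give each typical realization weight $w(P)/((1+\beta)N_P)$, and regard it as a hyperedge on the disjoint union of $E(G')$ and $E(D)$. Each element receives weight at most $1$. Two elements of a realization determine three of its vertices, so each pair of elements receives weight $O(1/n)$. Theorem \ref{kahn}(i) supplies a matching which, with the selected edges, joins all but $O(\beta)n^2$ pairs of $T$ by edge-disjoint paths. Since $|T|\ge k-O(\beta)n$, Observation \ref{near} gives $\im(G)\ge k-O(\sqrt\beta)n$.
\end{proof}

\section{Forbidding a clique immersion in a dense graph}\label{sec-dense}

\subsection{Statement of the main theorem}

A \emph{fractional colouring} assigns weights $\lambda_I\ge0$ to the independent sets so that the total weight at each vertex is $1$. The least possible total weight is denoted by $\chi_f(G)$.

\begin{theorem}\label{dense}
Every $n$-vertex graph $G$ satisfies $\im(G)\ge\frac56\chi_f(G)-o(n)$.
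\end{theorem}

We give two constructions of fractional clique immersions, one for each range of a parameter $\tau$ defined in Section \ref{sec-trans}.

\subsection{Graphs of large minimum degree}

Recall that $d(A)+d(B)$ is at least $d(A\cap B)+d(A\cup B)$ (submodularity), and also at least $d(A\setminus B)+d(B\setminus A)$ (posimodularity).

\begin{lemma}\label{degree}
Let $k\ge1$ be real. A graph $G=(V,E)$ with minimum degree at least $9k/5$ has a fractional clique immersion of order $k$.
\end{lemma}

\begin{proof}
Every $Y\subseteq V$ satisfies
\begin{equation}\label{small}
d(Y)\ge|Y|(1.8k-|Y|).\tag{$*$}
\end{equation}
Put $\Lambda=0.56k^2$, and call $Y$ \emph{loose} if $|Y|\ge0.4k$ and $d(Y)<\Lambda$. By \eqref{small}, a loose set has more than $1.4k$ vertices. Call $X$ \emph{closed} if $d(A)\ge\min\{d(X\cap A),d(X\setminus A)\}$ for every $A\subseteq V$. The set $V$ is loose and closed. Let $X$ be a minimal set with both properties, and let $W$ be a smallest loose subset of $X$.

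\begin{enumerate}[label=(\arabic*),parsep=6pt,leftmargin=8mm]
\item \emph{$X$ does not contain two disjoint loose sets.}

Otherwise choose such sets $Y,Y'$ with $d(Y)$ minimum. Since $Y$ is not closed, some $A$ has $d(A)<d(Y\cap A)$ and $d(A)<d(Y\setminus A)$. By complementing $A$ we may assume $|Y'\setminus A|\ge0.7k$. Submodularity gives $d(Y\cup A)<d(Y)$. Put $Z=X\cap(Y\cup A)$. As $X$ is closed, $d(Z)<d(Y)$ or $d(X\setminus Z)<d(Y)$.

In the second case, the pair $X\setminus Z,\,Y$ contradicts our choice. In the first case, our choice gives $d(Z\setminus Y')\ge d(Y)>d(Z)$, so posimodularity gives $d(Y'\setminus Z)<d(Y')$. Then $Y'\setminus Z=Y'\setminus A$ is loose, and the pair $Z,\,Y'\setminus Z$ contradicts our choice.

\item \emph{If $|W\cap A|\ge0.4k$ and $|W\setminus A|\ge0.4k$, then $d(A)\ge\Lambda$.}

Suppose $d(A)<\Lambda$. Replacing $A$ by $X\cap A$ or $X\setminus A$, we may assume $A\subseteq X$. Then $A$ is loose. The choice of $W$ gives $d(W\setminus A)\ge\Lambda$, so $d(A\setminus W)<\Lambda$ by posimodularity. Now (1) forces $|A\setminus W|<0.4k$. Hence $|A|<|W|$, a contradiction.

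\item \emph{Every vertex of $W$ has at least $0.9k$ neighbours in $W$. Every $Y\subseteq W$ with $|Y|<0.4k$ has $e(Y,W\setminus Y)\ge0.7k|Y|$.}

If $Y\subseteq W$ and $1\le|Y|\le k$, then $d(W\setminus Y)\ge\Lambda>d(W)$. This means that $e(Y,W\setminus Y)\ge d(Y)/2$, and both statements follow.

\item \emph{Let $U$ be the set of vertices of $W$ with at least $k$ neighbours in $W$, and put $h=|U|$. Then $h>k$, and $U$ contains at most $0.56(h-k)^2$ nonadjacent pairs.}

A vertex of $W\setminus U$ has more than $0.8k$ neighbours outside $W$, and fewer than $k$ inside. Thus $|W\setminus U|\le0.7k$ and $d(U)\le\frac54d(W)\le0.7k^2$. In particular $h>0.7k$, and then \eqref{small} gives $h>1.1k$. Twice the number of nonadjacent pairs is at most
\[
h^2-1.8kh+0.7k^2\le1.12(h-k)^2.
\]
This inequality holds because $0.12h^2-0.44kh+0.42k^2$ has negative discriminant.
\end{enumerate}

Put $\xi=k/h$. Give each vertex of $U$ a terminal copy of mass $\xi$, and an ordinary copy of mass $1-\xi$. Every other vertex has just an ordinary copy. Write $m(v)$ for the mass of the ordinary copy of $v$, and put $\omega(v)=m(v)/(1-\xi)\ge1$. For $u\in U$, let $\mu_u$ be the probability measure proportional to $m$ on the neighbours of $u$ in $W$. Note that $\mu_u(Y)\le\min\{1,\omega(Y)/k\}$.

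\begin{enumerate}[label=(\arabic*),parsep=6pt,leftmargin=8mm,start=5]
\item \emph{For $u,u'\in U$ and $A\subseteq V$ we have $\sum_{vv'\in\delta(A)}\omega(v)\omega(v')\ge\Lambda\,|\mu_u(A)-\mu_{u'}(A)|$.}

By (2) and symmetry, we may assume that $Y=W\cap A$ has size $s<0.4k$. Put $z=\omega(Y)-s\ge0$. By (3), the left side is at least
\[
\sum_{v\in Y}\omega(v)\,e(v,W\setminus Y)\ge0.7ks+(0.9k-s)z.
\]
The right side is at most $0.56k\min\{k,s+z\}$, so it suffices to compare these bounds at $z=0$ and $z=k-s$. The first comparison is clear. The second holds since $0.9k^2-1.2ks+s^2\ge0.58k^2$.
\end{enumerate}

Join adjacent terminal copies by the edge between them. Now let $u,u'\in U$ be nonadjacent. By (5) and the max-flow min-cut theorem, there is a unit flow from $\mu_u$ to $\mu_{u'}$ with at most $\omega(v)\omega(v')/\Lambda$ on each edge $vv'$. Run this flow on the ordinary copies, extend it by one edge at each end to the terminal copies of $u$ and $u'$, and scale it by $\xi^2$.

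By (4), the total load between the ordinary copies of $v$ and $v'$ is at most
\[
0.56(h-k)^2\xi^2\,\omega(v)\omega(v')/\Lambda=m(v)m(v').
\]
It remains to check the end edges. Suppose $u$ has $a$ neighbours in $U$ and $b\ge k$ neighbours in $W$. The flows leaving its terminal copy have weight at most $\xi^2(h-a)=\xi(k-\xi a)$. They are spread, in proportion to capacity, over edges of total capacity $\xi(b-\xi a)$. So the terminal copies, which have total mass $k$, form a routable set.
\end{proof}

\subsection{Small transversals}\label{sec-trans}

In this subsection $G=(V,E)$ has $\chi_f(G)=\kappa\ge3$, and deleting any vertex lowers $\chi_f$. By linear programming duality there is a weighting $y\ge0$ with $y(V)=\kappa$ and $y(I)\le1$ for every independent set $I$. Our assumption makes $y$ positive everywhere. Call an independent set $I$ \emph{tight} if $y(I)=1$. Fix an optimal fractional colouring $\lambda$, and note that it uses only tight sets.

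Let $N$ be a smallest set of vertices which meets every tight set, and put $\tau=|N|$. Tight sets are maximal independent sets, so every closed neighbourhood meets all of them. Hence $G$ has minimum degree at least $\tau-1$. The next lemma is the exchange argument.

\begin{lemma}\label{fans}
For every tight set $I$ there are edge-disjoint paths $P_{I,z}$, one for each $z\in N$, such that $P_{I,z}$ joins $z$ to a vertex of $I\cap N$ and uses only edges incident with $I$. For $z\in I$ the path is trivial.
\end{lemma}

\begin{proof}
By Menger's theorem, it suffices to show that if $A\subseteq V$ is disjoint from $I\cap N$, then at least $|A\cap N|$ edges of $\delta(A)$ are incident with $I$. Let $M$ be the set of ends of such edges which lie outside $I$. We claim that $(N\setminus A)\cup M$ meets every tight set. The minimality of $N$ then gives $|M|\ge|A\cap N|$, as required.

Suppose that a tight set $J$ avoids $(N\setminus A)\cup M$. Since $J$ avoids $M$, both
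\[
J_1=(J\setminus A)\cup(I\cap A)\quad\text{and}\quad J_2=(J\cap A)\cup(I\setminus A)
\]
are independent. Their weights sum to $y(I)+y(J)=2$, so both are tight. But $J_1$ is disjoint from $N$, a contradiction.
\end{proof}

\begin{lemma}\label{transversal}
If $\tau\le3\kappa/2$, then $G$ has a fractional clique immersion of order at least $5\kappa/6-2$.
\end{lemma}

\begin{proof}
Call a tight set \emph{single} if it has exactly one vertex in $N$, and \emph{double} if it has exactly two. For $v\in N$, let $p_v$ be the $\lambda$-weight of the single sets containing $v$, and put $r_v=1-p_v$. Let $s=\sum_v p_v$ and $r=\sum_v r_v=\tau-s$. From $\sum_I\lambda_I|I\cap N|=\tau$ we get
\begin{equation}\label{count}
s+\tau-2\kappa=\sum_{I\text{ not single}}\lambda_I\,(|I\cap N|-2)\ge0.\tag{$**$}
\end{equation}
Let $\mathcal D$ be the family of double sets if $\tau>10\kappa/7$, and let $\mathcal D$ be empty otherwise. Let $\mathcal E$ consist of the tight sets which are neither single nor in $\mathcal D$, and put $b=\sum_{J\in\mathcal E}\lambda_J|J\cap N|$.

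\begin{enumerate}[label=(\arabic*),parsep=6pt,leftmargin=8mm]
\item \emph{We have $r+b\le3s$.}

If $\tau\le10\kappa/7$, then $b=r$. Also $5s\ge10\kappa-5\tau\ge2\tau$, which gives the claim. Otherwise every set in $\mathcal E$ has at least three vertices in $N$, so $b\le3(s+\tau-2\kappa)$ by \eqref{count}. Then $r+b\le2s+4\tau-6\kappa\le2s$.

\item \emph{The refinement and its links.}

Give each $v\in N$ three copies $v^0,v^1,v^2$, of masses $p_v$, $r_v/3$ and $2r_v/3$. Other vertices have one copy. We write $v^*$ for a random copy which is $v^1$ with probability $1/3$ and $v^2$ with probability $2/3$.

Lift each path $P_{I,z}$ by choosing a copy of each of its vertices independently. For $v\in I\cap N$, choose $v^0$ if $I$ is single, and $v^*$ otherwise. For every other vertex, choose according to mass. Give this random lift total weight $\lambda_I/2$ if $I$ is single, and $\lambda_I/9$ if $I\in\mathcal D$.

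Charge each use of an edge to its end in $I$. The paths belonging to one set $I$ are edge-disjoint, so each edge of the refinement has at most half of its capacity charged to each end. At an end of the form $v^1$ or $v^2$ the fraction is at most $1/9$, and it is $0$ if $\tau\le10\kappa/7$.

Sort the lifts according to whether the copy of $z$ is $z^0$. This gives the following \emph{links}.
\begin{itemize}
\item For distinct $u,v\in N$, weight $p_up_v$ between $u^0$ and $v^0$. Half comes from the single sets through $u$, and half from those through $v$.
\item For $u,v\in N$, weight $p_ur_v/2$ between $u^0$ and $v^*$. When $u=v$, we use the edges between copies of $v$ instead of lifts.
\item For $J\in\mathcal D$ and $z\in N$, weight $\lambda_Jr_z/9$ between $z^*$ and $c^*$, where $c\in J\cap N$ is the other end of $P_{J,z}$. When $z=c$, this link is trivial.
\end{itemize}
If $s\ge5\kappa/6$, the links of the first kind prove the lemma. So by \eqref{count} we may assume $\tau\ge7\kappa/6$.

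\item \emph{The links can be combined to join $u^0$ to $v^*$ with weight $p_ur_v/3$, and $a^*$ to $z^*$ with weight $r_ar_z/9$, for all $u,v\in N$ and all distinct $a,z\in N$.}

To concatenate links at $v^*$, we choose the copy of $v$ once and use it for both links. This preserves the distribution of each link.

The first requirement is met directly, and leaves weight $p_ur_v/6$ between $u^0$ and $v^*$. A \emph{detour} between $v^*$ and $w^*$ consists of two of these remaining links through $u^0$, where $u$ is chosen with probability $p_u/s$.

For the second requirement, take each non-single tight set $J$, each $a\in J\cap N$ and each $z\in N\setminus\{a\}$, and send weight $\lambda_Jr_z/18$ from $z^*$ to $a^*$. Summing over $J$ and over both orders of the pair gives $r_ar_z/9$. If $J\in\mathcal E$, use a detour. If $J\in\mathcal D$, follow the link from $z^*$ to $c^*$, and then use a detour from $c^*$ to $a^*$ if $c\ne a$.

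For $J\in\mathcal D$ and given $z$, there are at most two choices of $a$, so the links of the third kind suffice. Only one of these choices needs a detour, and its ends are the two vertices of $J\cap N$. Thus the detours with an end at $v^*$ have total weight at most $r_v(r+b)/18$. They use weight at most $p_ur_v(r+b)/(18s)$ between $u^0$ and $v^*$, and this is at most $p_ur_v/6$ by (1).
\end{enumerate}

By \eqref{count}, the copies $v^0$ and $v^1$ have total mass
\[
s+\frac r3=\frac{2s+\tau}3\ge\frac{4\kappa-\tau}3\ge\frac{5\kappa}6.
\]
Choose a set $T$ of them whose mass $k$ lies between $5\kappa/6-2$ and $5\kappa/6-1$. Keep the links of the first kind and the walks from (3) which serve pairs in $T$, reading $v^*$ as $v^1$. They have the required weights. However, two thirds of the weight intended for $v^1\in T$ ends at $v^2$, and this amounts to at most $\frac23k\,m(v^1)$.

Extend these walks from $v^2$ to $v^1$ through a copy of a neighbour of $v$, chosen in proportion to mass. On each edge involved, this charges a fraction at most $2k/(3(\tau-1))$ of the capacity to the end $v^1$ or $v^2$. The fraction is at most $1/2$ because $\tau\ge7\kappa/6$. When $\tau>10\kappa/7$, it is at most $7/18=1/2-1/9$. So no edge has more than half of its capacity charged to either end, and $T$ is routable.
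\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We may assume $\kappa=\chi_f(G)\ge3$. Take a minimal induced subgraph with the same fractional chromatic number, and define $\tau$ for it. If $\tau\le3\kappa/2$, apply Lemma \ref{transversal}. Otherwise apply Lemma \ref{degree} with $k=\frac59(\tau-1)$. In both cases $G$ has a fractional clique immersion of order at least $5\kappa/6-2$, and Theorem \ref{rounding} completes the proof.
\end{proof}

\section{Forbidding a $K_t$ immersion in a highly edge-connected graph}\label{sec-structure}

This section proves Theorem \ref{structure}. From now on we use the following consequence of Theorem \ref{glw}: a graph with no $K_t$ immersion has an acyclic orientation with all outdegrees at most $14t$.

\subsection{Paths to a single vertex}

Dvo\v{r}\'ak and Klimo\v{s}ov\'a \cite{DK} showed that, under an edge-connectivity assumption, a vertex of huge degree forces an immersion. We need a version with much smaller bounds.

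\begin{lemma}\label{star}
Let $0<\eps\le1$ and $1\le a\le t$. Let $G$ be a $(1+\eps)t$-edge-connected multigraph, let $z\in V(G)$, and let $U$ be a set of more than $6mt^2/(\eps a^2)$ vertices, each joined to $z$ by at least $a$ edges. Then there is a set $T\subseteq U$ of size $m$ and a family of edge-disjoint paths consisting of $t$ paths from each vertex of $T$ to $z$.
\end{lemma}

\begin{proof}
We use Lov\'asz's splitting theorem \cite[Problem 6.53]{Lovasz}. It says that the edges at a vertex of even degree in a $k$-edge-connected multigraph, $k\ge2$, can be split off in pairs so that the multigraph on the remaining vertices is $k$-edge-connected.

Double every edge of $G$, and split off all vertices outside $U\cup\{z\}$. The resulting multigraph $G'$ is $2(1+\eps)t$-edge-connected, and $d_{G'}(A\cap U)\le2d_G(A)$ whenever $z\notin A$. By Menger's theorem, it suffices to find $m$ vertices in $G'$ with $2t$ paths from each to $z$, all edge-disjoint.

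Let $T$ be a maximal set which has such paths, and suppose $|T|<m$. Choose the paths so that their edge set $F$ is smallest possible. Call $u\in U$ \emph{full} if $u\in T$ or every edge $uz$ lies in $F$. At most $2mt/a$ vertices are full. Any other vertex of $U$ can occur on a path only immediately before $z$. So at most $4mt$ edges of $F$ are incident with such vertices.

By maximality, $U\setminus T$ is covered by nonempty sets $A\subseteq U$ with $d_{G'-F}(A)<2t$. By posimodularity we may take these sets to be disjoint. Each has at least $2\eps t$ edges of $F$ in its cut, so at most $2m/\eps$ of them contain no full vertex. Counting the edges between $U\setminus T$ and $z$ gives
\[
2a(|U|-m)\le2mt+2t\,(2mt/a+2m/\eps).
\]
Hence $|U|\le6mt^2/(\eps a^2)$, a contradiction.
\end{proof}

\subsection{Expanders}

For a set $A$ of vertices of a graph $H$, let $\vol(A)$ be the sum of their degrees in $H$. Put $\psi(x)=\min\{1,(t^2/x)^{1/20}\}$. We call $H$ an \emph{$(\eta,t)$-expander} if it has minimum degree at least $\eta t$, and
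\[
d_H(A)\ge\eta\,\psi(\vol(A))\vol(A)\quad\text{whenever }0<\vol(A)\le\tfrac12\vol(V(H)).
\]
This is a variant of the sublinear expanders of Koml\'os and Szemer\'edi \cite{KS}, which were applied to immersions in \cite{LWY}.

\begin{lemma}\label{expander}
For every $\eta\in(0,1)$ there is a $C$ such that the following holds for all large $t$. If a $(1+\eta)t$-edge-connected graph $G$ contains an $(\eta,t)$-expander $H$ with more than $Ct$ vertices, then $\im(G)\ge(1-\eta)t$.
\end{lemma}

\begin{proof}
Choose $\zeta>0$ small in terms of $\eta$, then a large integer $M$, and then $C$ large. Write $\vol(V(H))=Kt^2$, so that $K\ge\eta C$, and put $\ell=\lceil K^{1/5}\rceil$. Degrees and neighbours are taken in $H$. Let $P$ be the transition matrix of the lazy random walk on $H$, which stays put with probability $1/2$. For a measure $\mu$ on $V(H)$, put $\|\mu\|^2=\sum_v\mu(v)^2/d(v)$. Since $H$ is simple, the uniform distribution $\nu_x$ on the neighbours of $x$ satisfies $\|\nu_x\|\le1/(\eta t)$.

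\begin{enumerate}[label=(\arabic*),parsep=6pt,leftmargin=8mm]
\item \emph{Two lazy walks of length $\ell$, with any given starting vertices, can be coupled to have the same last vertex with probability at least $1-\zeta$.}

By Cheeger's inequality, $P$ has spectral gap at least $\eta^2K^{-1/10}/4$. So the $\ell_1$-distance from $\nu_xP^j$ to the stationary distribution is at most
\[
\eta^{-1}\sqrt K\exp(-j\eta^2K^{-1/10}/4).
\]
For $j\ge\ell/2$ this tends to $0$ as $K\to\infty$. With probability tending to $1$, a walk from $x$ first moves by time $\ell/2$, and its position then has distribution $\nu_x$.

\item \emph{If $\mu$ is a probability measure with $t^2\|\mu\|^2\le2/M$, then $\sum_{j<\ell}\|\mu P^j\|\le\zeta/t$.}

This is the spectral profile argument of \cite{GMT}. Put $\sigma_j=t^2\|\mu P^j\|^2$, a nonincreasing sequence. Suppose $\sigma_j\ge8/K$. Let $f(v)=\mu P^j(v)/d(v)$ and $g=\max\{f-\sigma_j/(4t^2),0\}$. The support of $g$ has volume at most $4t^2/\sigma_j\le Kt^2/2$, and $\sum_vd(v)g(v)^2\ge\sigma_j/(2t^2)$. Cheeger's inequality for the level sets of $g$ gives
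\[
\sum_{uv\in E(H)}(f(u)-f(v))^2\ge\sum_{uv\in E(H)}(g(u)-g(v))^2\ge\frac{\eta^2}2\Big(\frac{\sigma_j}4\Big)^{1/10}\frac{\sigma_j}{2t^2}.
\]
As $P$ has nonnegative spectrum, one step lowers $\|\mu P^j\|^2$ by at least half of the left side. Thus $\sigma_{j+1}\le\sigma_j-\eta^2\sigma_j^{11/10}/10$, and so $\sigma_{j+1}^{-1/10}\ge\sigma_j^{-1/10}+\eta^2/100$. It follows that
\[
\sum_{j<\ell}\sqrt{\sigma_j}\le\ell\sqrt{8/K}+\sum_{j\ge0}\big((M/2)^{1/10}+\eta^2j/100\big)^{-5}\le\zeta.
\]

\item \emph{There are $t$ terminals, with $t$ paths from each to $V(H)$, such that the following hold. The paths are edge-disjoint and avoid $E(H)$. The number $\alpha(x)$ ending at $x$ is at most $d(x)$. The measure $\mu=t^{-2}\sum_x\alpha(x)\nu_x$ satisfies $t^2\|\mu\|^2\le2/M$.}

Add a vertex $z$ to $G-E(H)$, joined by $d(x)$ edges to each $x\in V(H)$. This multigraph is $(1+\eta)t$-edge-connected. Apply Lemma \ref{star} with $a=\eta t$ and $m=Mt$, and delete the last edge of each path. Some paths may become trivial.

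For each of the $Mt$ vertices $w$ obtained, let $\mu_w$ be the average of $\nu_x$ over the ends $x$ of its $t$ paths. The average $\bar\mu$ of the $\mu_w$ satisfies $\bar\mu(v)\le d(v)/(Mt^2)$, so $\|\bar\mu\|^2\le1/(Mt^2)$. Keep a uniformly random set of $t$ of the vertices $w$. Then $\mu$ is the average of their measures, and
\[
\mathbb E\|\mu\|^2\le\|\bar\mu\|^2+\frac1{\eta^2t^3}\le\frac2{Mt^2}.
\]
\end{enumerate}

For each pair of terminals, designate one path at each of them as \emph{partners}, using no path twice. Independently for each $x$, extend the paths ending at $x$ along distinct edges of $H$, chosen uniformly at random. Call these the \emph{first steps}. Given the first steps, extend each two partners by lazy walks coupled as in (1), independently of the other pairs.

A \emph{conflict} is a use of the same edge by two extensions which are not partners. The joint distribution of two such extensions is at most twice the product of their distributions. Put $\beta=t^2\sum_{j<\ell}\mu P^j$, and write $a_v=\alpha(v)/d(v)$ and $b_v=\beta(v)/d(v)$. The expected number of first steps from $u$ to a given neighbour is $a_u$, and the expected number of later steps is at most $b_u$. So the expected number of conflicts is at most
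\[
2\sum_{uv\in E(H)}\big(a_ua_v+(a_u+a_v)(b_u+b_v)+(b_u+b_v)^2\big)\le6\|\alpha\|\|\beta\|+4\|\beta\|^2.
\]
Here we used Cauchy--Schwarz and the fact that $\sum_{u:\,uv\in E(H)}a_u=t^2\mu(v)\le\beta(v)$.

By (2) and (3), we have $\|\alpha\|\le t$ and $\|\beta\|\le\zeta t$. Abandon one pair of terminals for each conflict, and abandon the pairs whose partners do not end together. For some outcome, at most $11\zeta t^2$ pairs are abandoned. The other pairs are joined by edge-disjoint paths, so Observation \ref{near} finishes the proof.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We may assume $\eps\le1$. If some vertex $z$ has degree more than $6t^3/\eps$, apply Lemma \ref{star} with $a=1$ and $m=t$. Pairing the paths at $z$ gives a $K_t$ immersion. This proves the degree bound.

Let $t'=\lceil(1+\eps/2)t\rceil$, and let $\eta$ be small in terms of $\eps$. Starting from $G[U]$, perform the following operations for as long as possible, giving priority to the first.
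\begin{itemize}
\item If a vertex has positive degree less than $\eta t'$, delete its edges.
\item If a set $A$ in some component violates the inequality defining an $(\eta,t')$-expander, delete $\delta(A)$.
\end{itemize}
In the end, every component with an edge is an $(\eta,t')$-expander. By Lemma \ref{expander} it has $O_\eta(t)$ vertices. Its minimum degree is at least $\eta t'$, so its diameter is $O_\eta(1)$. Thus the components give a partition of $U$ into $C$-pieces, for a suitable $C$.

The first operation deletes at most $\eta t'|U|$ edges in all. To pay for the second, charge $\eta\psi(\vol(A))$ to each end of an edge in $A$, where $\psi$ is defined using $t'$. The volumes of the successive sets for which a given end is charged at least halve each time, and all but the last are at least $(\eta t')^2$. So each end is charged $O(\eta\log(1/\eta))$ in total. There are at most $28t|U|$ ends, and hence at most $\eps t|U|$ edges are deleted.
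\end{proof}

\section{Colouring graphs with no $K_t$ immersion}\label{sec-colour}

\subsection{Statement of the reduction}

\begin{theorem}\label{reduction}
For every $\eps>0$ there is a $C$ such that the following holds for all large $t$ and all $k\in[t,2t]$. Let $G$ have no $K_t$ immersion. Suppose that $\chi_f(F)\le k$ whenever $F$ is obtained from a subgraph of $G$ with at most $Ct$ vertices by adding at most $t^{5/3}$ edges. Then $\chi(G)\le k+5\eps t$.
\end{theorem}

We will divide the vertices at random into $K=\lceil\log^2t\rceil$ groups, each with its own colours. Each group is coloured piece by piece, using its own partition of $G$. The next two lemmas provide the partitions and the colourings of the pieces.

\subsection{Random partitions}

Theorem \ref{structure} controls the average number of cut edges at a vertex. We now obtain control at every vertex. For graphs of bounded degree, a step of this kind appears in the work of Elek \cite{Elek}.

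\begin{lemma}\label{partition}
For every $\eta\in(0,1)$ there is a $C$ such that the following holds for all large $t$. Let $G$ be a $(1+\eta)t$-edge-connected graph with no $K_t$ immersion. Then there is a random partition of $V(G)$ into $C$-pieces, and a fixed choice of one end of each edge as its \emph{owner}, such that every vertex owns at most $8\eta t$ cut edges in expectation.
\end{lemma}

\begin{proof}
Let $w$ be any positive weighting of $V=V(G)$, and give each edge $uv$ the cost $\min\{w(u),w(v)\}$. We first find a partition whose cut edges cost at most $4\eta t\,w(V)$.

Let $C_0\ge1$ be the constant of Theorem \ref{structure} for $\eta$. If $A\subseteq U\subseteq V$, that theorem shows that at most $\eta t|U|+C_0t|A|$ edges of $G[U]$ meet $A$. Put $R=C_0/\eta$, and call an edge \emph{steep} if the weights of its ends differ by a factor of at least $R$. Writing $U_\theta=\{v:w(v)\ge\theta\}$, we see that the steep edges cost at most
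\[
\int_0^\infty\big(\eta t|U_\theta|+C_0t|U_{R\theta}|\big)\,d\theta=2\eta t\,w(V).
\]

Put $S=R^{14/\eta}$. Divide $V$ into blocks according to the value of $\lfloor\sigma+\log_Sw(v)\rfloor$, where $\sigma$ is uniform in $[0,1]$. An edge which is not steep is cut with probability at most $\eta/14$. All edges together cost at most $14t\,w(V)$. So for some $\sigma$, the edges between blocks which are not steep cost at most $\eta t\,w(V)$. Finally, partition each block by Theorem \ref{structure} with $\eta/S$ in place of $\eps$. This costs at most another $\eta t\,w(V)$, as desired.

Blame each cut edge on its lighter end. Since $w$ was arbitrary, the minimax theorem gives a random partition into $C$-pieces, with each cut edge blamed on one end, such that every vertex is blamed for at most $4\eta t$ edges in expectation. Let the owner of an edge be an end which is most likely to be blamed for it.
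\end{proof}

\subsection{Random subgraphs}

\begin{lemma}\label{sample}
Fix $C$ and $\eps>0$, let $t$ be large, and let $G$ and $k$ satisfy the hypotheses of Theorem \ref{reduction}. Let $X\subseteq V(G)$ have $|X|\le Ct$, and let $Y$ contain each vertex of $X$ independently with probability $1/K$. Then $\chi(G[Y])\le(k+3\eps t)/K$ with probability at least $1-e^{-\sqrt t}$.
\end{lemma}

\begin{proof}
Put $L=\lceil C/\eps\rceil$. We construct $\lceil\sqrt t\rceil$ fractional colourings of $G[X]$ in turn. Each will have weight at most $k+\eps t$, and will use at most $|X|$ sets, all of size at most $L$.

To find the next one, add an edge between any two vertices which share a set in an earlier colouring. This adds $O(t^{3/2})$ edges, so the resulting graph has a fractional colouring of weight at most $k$. Breaking its sets into sets of size at most $L$ adds weight at most $|X|/L\le\eps t$. A basic optimal solution among the fractional colourings with such sets uses at most $|X|$ of them.

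Let $\lambda$ be the average of these colourings. It puts weight at most $t^{-1/2}$ on each pair of vertices. For $I\subseteq Y$ put $\lambda'_I=K^{|I|-1}\lambda_I$. The expected total weight of $\lambda'$ is at most $(k+\eps t)/K$, and its weight on any pair is at most $K^Lt^{-1/2}=o(1)$.

Given $v\in Y$, the weight of $\lambda'$ at $v$ has mean $1$. Sets which meet only in $v$ contribute independently, so the variance is at most $LK^{2L}t^{-1/2}=o(1)$. We can therefore bring the weight at every vertex of $Y$ up to $1$ by adding singletons of expected total weight $o(t/K)$. Theorem \ref{kahn}(ii) now gives $\mathbb E\chi(G[Y])\le(k+2\eps t)/K$.

One vertex changes $\chi(G[Y])$ by at most $1$. By McDiarmid's inequality, it exceeds its mean by $\eps t/K$ with probability at most $\exp(-2\eps^2t/(CK^2))\le e^{-\sqrt t}$.
\end{proof}

\subsection{Proof of the reduction}

\begin{proof}[Proof of Theorem \ref{reduction}]
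Assume $\eps\le1$, put $\eta=\eps/500$, and take $C$ from Lemma \ref{partition}. Suppose $\chi(G)>k+5\eps t$. We may assume that $G$ is colour-critical. It is then $(\chi(G)-1)$-edge-connected, and hence $(1+\eta)t$-edge-connected. By Theorem \ref{structure}, its maximum degree is $O(t^3)$.

Apply Lemma \ref{partition}. Let $\pi_X$ be the probability that $X$ is a part, and let $\rho_{uv}$ be the probability that $uv$ is cut. Also fix an acyclic orientation with outdegrees at most $14t$. Put $q=\lfloor(k+3\eps t)/K\rfloor\ge t/K$, and give each of the $K$ groups its own $q$ colours.

Make the following independent choices. Put each vertex in a uniformly random group. For each group $i$ and each $X$ with $\pi_X>0$, choose an exponential time of rate $\pi_X$, and a uniform permutation of the colours of group $i$.

A vertex $v$ in group $i$ \emph{selects} the pair $(i,X)$ with $v\in X$ whose time is earliest. This is the correlated sampling of \cite{KT}. Given the groups, adjacent vertices $u,v$ in the same group select different pairs with probability at most $2\rho_{uv}$. Indeed, they agree whenever the earliest set meeting $\{u,v\}$ contains both.

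For each $(i,X)$, take a fixed optimal colouring of the graph induced by the vertices which select it. If this uses at most $q$ colours, rename them by the permutation of $(i,X)$. Otherwise leave these vertices uncoloured. Call a vertex \emph{spoilt} if it owns a monochromatic edge. Let $B_v$ be the event that $v$ is uncoloured or has more than $\eps t$ spoilt out-neighbours.

\begin{enumerate}[label=(\arabic*),parsep=6pt,leftmargin=8mm]
\item \emph{Each $B_v$ has probability $\exp(-\Omega(\log^2t))$.}

By Lemma \ref{sample}, applied after conditioning on the times, $v$ is uncoloured with probability at most $Ke^{-\sqrt t}$.

By Chernoff's bound, the groups have the following two properties except with probability $\exp(-\Omega(t/K))$. First, $v$ has at most $15t/K$ out-neighbours in each group. Second, for each out-neighbour $u$ of $v$, the sum of $\rho_{uw}$ over the edges $uw$ owned by $u$ inside its group is at most $17\eta t/K$.

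Condition on such groups. An edge $uw$ inside a group is monochromatic with probability at most $2\rho_{uw}/q$. So each out-neighbour of $v$ is spoilt with probability at most $34\eta$, and the expected number spoilt is at most $476\eta t\le0.96\eps t$. The $K$ groups contribute to this number independently, and each contributes at most $15t/K$. By Hoeffding's inequality, the number exceeds $\eps t$ with probability $\exp(-\Omega(K))$.

\item \emph{Each $B_v$ is mutually independent of all but $t^{O(1)}$ of the other events.}

Pieces have diameter at most $C$. So $B_v$ is determined by the choices made for vertices and pieces within distance $2C+2$ of $v$. The claim follows from the bound on the maximum degree.
\end{enumerate}

By the Lov\'asz Local Lemma, there is an outcome in which no $B_v$ occurs. The vertices which are not spoilt are then properly coloured with at most $k+3\eps t$ colours. The spoilt vertices induce a graph with an acyclic orientation of outdegree at most $\eps t$, so $\eps t+1$ new colours suffice for them. This contradicts $\chi(G)>k+5\eps t$.
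\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps<1/2$, and let $C$ be given by Theorem \ref{reduction}. Let $G$ have no $K_t$ immersion, and let $F$ be as in that theorem. In any clique immersion in $F$, at most $t^{5/3}$ paths use an added edge. So Observation \ref{near} gives $\im(F)\le t+4t^{5/6}+1$. As $F$ has at most $Ct$ vertices, Theorem \ref{dense} gives $\chi_f(F)\le(6/5+\eps)t$ for large $t$. Hence $\chi(G)\le(6/5+6\eps)t$, and $\eps$ was arbitrary.
\end{proof}

The constant $6/5$ enters this argument only through Theorem \ref{dense}. In particular, the asymptotic form of the Abu-Khzam--Langston conjecture is equivalent to the assertion that $\im(G)\ge\chi_f(G)-o(n)$ for all $n$-vertex graphs $G$. We finish with a case in which the asymptotic form follows directly.

\begin{corollary}
For every $\eps>0$ there is a $c>0$ such that, for all large $t$, every graph with no $K_t$ immersion and with clique number at most $t^c$ has chromatic number at most $(1+\eps)t$.
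\end{corollary}

\begin{proof}
Apply Theorem \ref{reduction} with $\eps/5$ and $k=t$. Let $F$ be as in that theorem, and put $L=\lceil2C\rceil$ and $c=1/(4L)$. By Tur\'an's theorem, every set of at least $t/2$ vertices of $F$ contains $\Omega(t^{1/3})$ vertices spanning no added edge. By the Erd\H{o}s--Szekeres bound for Ramsey numbers, these include an independent set of size $L$. Removing such sets greedily gives $\chi(F)\le Ct/L+t/2\le t$, as required.
\end{proof}

\end{document}
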